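# Freedom and rank in deterministic assignment mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $n$ objects are assigned to $n$ agents with independent uniform preferences, serial dictatorship, top trading cycles and deferred acceptance all have an expected average rank of about $\log n$, whereas the best assignment has a bounded one. We show that strategy-proofness does not force this logarithm, even for deterministic rules. We construct a deterministic rule, strategy-proof at every preference profile, whose expected average rank is $O\big((\log n)^{2/3}(\log\log n)^3\big)$. In terms of freedom of choice, the harmonic mean of its menu sizes exceeds that of every efficient and group-strategy-proof rule by a factor that tends to infinity.

## 1 Introduction

A strategy-proof rule offers each agent a menu, determined by the reports of the others, and gives her the best object in it. Basteck and Lojkine (2025) read the size of this menu as her freedom and relate it to the rank of her assignment. They ask whether some rules provide more freedom on average than others. Among efficient and group-strategy-proof rules their answer is negative. Indeed, under independent uniform preferences all these rules have the average rank of serial dictatorship, which is asymptotically $\log n$.

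Deferred acceptance has the same asymptotic average rank, while the rank-minimising assignment keeps it bounded. Ortega and Klein (2023) call this gap the cost of strategy-proofness. Its source is a coupon collector problem. Think of each agent as applying to objects in order of preference until she reaches her menu. Every object must receive an application, and under the familiar rules this takes about $n\log n$ applications. Since no menu may depend on its holder's preferences, one might expect the same of every deterministic strategy-proof rule.

Our main result (Theorem 1) shows that this is false: $n(\log n)^{2/3+o(1)}$ applications suffice. The rule uses no lottery, and its incentive constraints hold exactly.

The construction has three parts. First, we choose a small fraction of a group of agents so that nearly every leftover object is liked by someone chosen, although no agent affects whether she herself is chosen. Second, the objects that these agents vacate are passed along vacancy chains until unassigned agents take them. The chains use a stock of objects that can be set aside before the leftovers are known. Third, we split the market in three and let each part clear the leftovers of another.

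**Literature review.** Knuth (1996) computes the average rank of serial dictatorship and top trading cycles, and Pittel (1989) that of deferred acceptance. Bade (2020) shows that assigning roles uniformly at random turns any efficient and group-strategy-proof rule into random serial dictatorship, so Knuth's value holds for that whole class. Parviainen (2004) and Nikzad (2022) show that the optimal average rank is bounded. Nikzad also shows that the optimum is attainable under Bayesian, but not dominant-strategy, incentive compatibility.

More recently, Ortega (2026) finds a logarithmic average rank for immediate acceptance. Ortega, Zhao and Ziegler (2026) obtain a doubly logarithmic bound for efficiency-adjusted deferred acceptance, which is manipulable. Ben Zaquen and Holzman (2026) and Csáji and Pejó (2026) improve on random serial dictatorship in unbalanced markets, using mechanisms that are strategy-proof with respect to lotteries. To our knowledge, no deterministic strategy-proof rule, and no fixed lottery over such rules, was known to have an average rank of $o(\log n)$.

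Several of our tools have antecedents. Aggarwal et al. (2011) use hat-guessing puzzles to coordinate offers in deterministic auctions. Our selection lemma builds on the symmetry breaking of Cole and Vishkin (1986). It is related to the shift-graph colourings of Pudlák, Rödl and Wesley (2024) and to sparse Turán systems (Pikhurko, 2025), but we need a property that survives the addition of an arbitrary group element. The idea of an absorber comes from extremal combinatorics (Rödl, Ruciński and Szemerédi, 2006). Vacancy chains in matching markets are studied by Blum, Roth and Rothblum (1997).

**Outline of the paper.** Section 2 gives the setting and the theorem. Section 3 reduces the theorem to the existence of an absorber of low cost. Section 4 proves the selection lemma, and Section 5 constructs the absorber. The probability estimates are in the Appendix.

## 2 Setting

### Rules, menus and ranks

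There is a set $N=\{1,\dots,n\}$ of agents and a set $O$ of $n$ objects. An *assignment rule* $\phi$ maps each profile $R$ of strict preferences to a bijection from $N$ to $O$. The *menu* $\mathcal M_i(R_{-i})$ is the set of objects that $i$ obtains as her report varies. The rule is strategy-proof if and only if every agent always receives the best object in her menu (Hammond, 1979).

**Definition 1 (Average rank).** The *average rank* $\bar\rho(\phi)$ is the expected rank of a uniformly chosen agent's object in her own preferences, when preferences are independent and uniform.

The best of $k$ given objects has expected rank $(n+1)/(k+1)$. Hence a strategy-proof rule satisfies
$$\bar\rho(\phi)=\frac{n+1}{n}\sum_{i\in N}\mathbb E\,\frac1{|\mathcal M_i|+1}.\tag{1}$$
Thus $(n+1)/\bar\rho(\phi)$ is the harmonic mean of $|\mathcal M_i|+1$ over agents and profiles. Under serial dictatorship the menu sizes are $n,n-1,\dots,1$, so $\bar\rho\sim\log n$.

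**Theorem 1.** *There are deterministic strategy-proof assignment rules $\phi_n$, for $n$ agents and $n$ objects, such that*
$$\bar\rho(\phi_n)=O\big((\log n)^{2/3}(\log\log n)^3\big).$$

**Corollary 1.** *The same bound is attained by a strategy-proof rule that no strategy-proof rule Pareto-dominates. It is also attained, for every individual agent, by an anonymous and neutral lottery over strategy-proof rules.*

*Proof.* There are finitely many rules, and a Pareto improvement lowers $\bar\rho$. For the second claim, relabel agents and objects uniformly at random. ∎

By Corollary 1 of Basteck and Lojkine (2025), the first of these rules maximises individuals' freedom in their sense.

Throughout, $n$ is sufficiently large, logarithms are natural, and implicit constants are absolute.

### Scores and menu systems

We represent preferences by *scores* $c_{ix}$, independent and uniform on $[0,1]$. Agents prefer lower scores. We consider only profiles at which each agent's scores are distinct.

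**Definition 2 (Menu system).** A *menu system* for a set $J$ of agents offers each $i\in J$ a nonempty set $\mathcal M_i$ of objects. This set depends only on the scores of $J\setminus\{i\}$ and on an independent random seed. Her *pick* is her best object in $\mathcal M_i$. Picks must be distinct at every profile and seed. The *cost* of the system is
$$\sum_{i\in J}\mathbb E\,\frac1{|\mathcal M_i|+1},$$
which equals the expected sum of the scores of the picks.

**Lemma 1.** *A menu system for $N$ with cost $\kappa$ yields a deterministic strategy-proof rule with $\bar\rho\le\kappa(n+1)/n$.*

*Proof.* Draw the seed and, for each agent, a sorted list of $n$ independent uniform numbers. Give her $k$-th reported object the $k$-th smallest number as its score. Each draw defines a deterministic strategy-proof rule. Under uniform preferences the resulting scores are independent and uniform. By (1), these rules have mean average rank $\kappa(n+1)/n$, so one of them does at least as well. ∎

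A group *chooses serially* from a set if its members, in the order of their indices, each take their best remaining object.

## 3 Absorbers

Serial choice from $n$ objects costs at most $\log(n/u)$ if it stops when $u$ objects remain. An absorber is a device for using up most of these $u$ leftovers.

**Definition 3 (Absorber).** A *$(u,v)$-absorber* consists of:

- a set $J$ of agents and a set $W$ of objects, its *territory*;
- a *stock* $C\subseteq W$, determined by the scores of $J$, with $|C|\ge|J|-u+v$;
- for each *input* $U\subseteq O\setminus W$ of size $u$, a menu system for $J$ whose menus lie in $U\cup W$.

A pick outside $U\cup C$ is a *leak*. The absorber *fails* if there is a leak or if $|C|>|J|-u+v$. Its cost and its failure probability are the maxima over all inputs.

The essential requirement is that the stock does not depend on the input. If the absorber does not fail, exactly $v$ objects of $U\cup C$ remain unpicked.

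**Lemma 2.** *A $(u,v)$-absorber and a $(v,v')$-absorber with disjoint agents and territories combine into a $(u,v')$-absorber. Its cost, failure probability and maximal number of leaks are at most the respective sums.*

*Proof.* Take the unions of the agents, territories and stocks, and use independent seeds. The first absorber leaves at least $v$ objects of $U\cup C$ unpicked. Give the first $v$ of them to the second absorber as its input. This input is independent of the second absorber's scores and seed. ∎

The next result is proved in Section 5.

**Proposition 1.** *There is a constant $c_0$ with the following property. Let $m\ge(\log n)^4$ and $u$ be integers such that*
$$e^{c_0\log^3m}\le u\le n\,e^{-c_0\log^3m}.$$
*Then there is a $(u,\lceil u/m\rceil)$-absorber with $|J|,|W|\le n/m$, at most one leak at every profile, failure probability $O(1/m)$, and cost $O((\log\log n)^3)$.*

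Serial choice would pay about $\log m$ for the same reduction.

To use an absorber we must remove its stock from the market in advance. Its members then influence the leftovers, which therefore cannot serve as their own input. Three absorbers avoid this difficulty and also allow leaks to be repaired.

**Proposition 2.** *Suppose a $(u,v)$-absorber has cost $\kappa$, failure probability $\varepsilon$ and at most $s$ leaks, where $1\le v\le u$ and $|J|,|W|,u,s\le n/100$. Then there is a menu system for $N$ with cost*
$$O\big(\kappa+\log(n/u)+\log(v+s)+\varepsilon\log n\big).$$

*Proof.* Split $O$ as evenly as possible into parts $O_a$, $a\in\mathbb Z_3$. Inside $O_a$ fix three disjoint sets: the territory of a copy $(J_a,W_a,C_a)$ of the absorber, a set of $s$ spare objects, and a set $B_a$ of $\lceil n/5\rceil$ objects. Take disjoint groups of agents $J_a,S_a,I_a$ with
$$|S_a|=\lceil n/6\rceil+1,\qquad |I_a|=|O_a|-|S_a|-|J|-v-s.$$
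This leaves $3(v+s)$ agents in no group. Steps 1–3 below determine provisional picks.

1. $S_a$ chooses serially from $B_a$.
2. $I_a$ chooses serially from the remaining objects of $O_a$, excluding $C_a$ and the spares, until exactly $u$ of them remain. Call this set $U_a$. All of $I_a$ is called if $|C_a|=|J|-u+v$, and otherwise only part of it.
3. $J_{a+1}$ runs its absorber on input $U_a$.
4. Let $H_a$ consist of $J_{a+1}$ and the called members of $I_a$. If $J_a$ leaks, let $Y_a$ be the set of provisional picks of $H_a$, with each object leaked by $J_a$ replaced by a spare of $O_a$. The first $|H_a|$ members of $S_{a+1}$ give up their provisional picks and choose serially from $Y_a$. The members of $H_a$ choose serially from the picks given up. This is possible because $|H_a|\le|S_{a+1}|$.
5. All agents not yet consulted choose serially from the remaining objects.

Two provisional picks can coincide only if one is a leak of $J_a$ and the other belongs to a member of $H_a$. Step 4 removes these coincidences.

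No provisional menu depends on its holder's scores, because $U_a$ is determined by $J_a,S_a,I_a$. The leaks of $J_a$ are determined by $J_a,J_{a-1},S_{a-1},I_{a-1}$. They therefore depend neither on $H_a$ nor on $S_{a+1}$. The composition of $H_a$ depends only on $J_a$. The provisional picks of $H_a$ do not depend on $S_{a+1}$, and those of $S_{a+1}$ do not depend on $H_a$. Hence the final menus form a menu system.

Steps 1–3 cost $O(1)$, $O(\log(n/u))$ and at most $3\kappa$, respectively. If no absorber fails, Step 4 is void and Step 5 involves $3(v+s)$ agents. Otherwise, which has probability at most $3\varepsilon$, these two steps add $O(\log n)$ to $\sum_i1/(|\mathcal M_i|+1)$. ∎

*Proof of Theorem 1.* Let $u_0=\lfloor n\exp(-(\log n)^{2/3})\rfloor$. As long as $\log u_j>(\log n)^{2/3}$, put
$$x_j=\min\{\log u_j,\log(n/u_j)\},\qquad m_j=\big\lfloor e^{(x_j/c_0)^{1/3}}\big\rfloor,\qquad u_{j+1}=\lceil u_j/m_j\rceil.$$
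Since $x_j\ge(\log n)^{2/3}$, we have $m_j\ge(\log n)^4$, and Proposition 1 applies at every step.

Step $j$ lowers $\log u_j$ by $\Omega(x_j^{1/3})$. So there are $O(2^{2k/3})$ steps with $2^k\le x_j<2^{k+1}$, and $s=O((\log n)^{2/3})$ steps in all.

By Lemma 2, the $s$ absorbers combine into one with $o(n)$ agents and objects, at most $s$ leaks, failure probability $O((\log n)^{-3})$ and cost $O(s(\log\log n)^3)$. Both $\log(n/u_0)$ and $\log u_s$ are $O((\log n)^{2/3})$. Proposition 2 and Lemma 1 complete the proof. ∎

## 4 Selection

Suppose agents form disjoint groups according to the leftover object they like. We want to select someone from every group, while each agent's selection depends only on the others. Independent selection of $\lambda$ members per group on average misses about a fraction $e^{-\lambda}$ of the groups. The next lemma lets us miss no large group at all.

**Lemma 3.** *There are an integer $K$ with $\log n\le K\le(\log n)^3$, a finite abelian group $G$, a subset $A\subseteq G$ and a function $h:2^N\to G$ such that:*

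1. *$K|A|/|G|=O((\log\log n)^3)$;*
2. *for every $g\in G$ and every $S\subseteq N$ with $|S|\ge K$, some $i\in S$ satisfies $g+h(S\setminus\{i\})\in A$.*

*Proof.* All sequences in this proof consist of distinct elements of $N$. We use the following result of Cole and Vishkin (1986), where $\log^*$ is the iterated logarithm. There is a rule that marks positions of a sequence so that, away from the ends, consecutive marks are two or three positions apart. Whether a position is marked is a fixed function of the entries within distance $O(\log^*n)$ of it.

*A counter.* For every power of two $d$, there is such a rule with gaps in $[d,2d)$ and radius $O(d\log^*n)$. For $d=1$, mark everything. To pass from $d$ to $2d$, apply the Cole–Vishkin rule to the marked subsequence, which gives gaps in $[2d,6d)$. Then halve each gap of length at least $4d$. The radius grows by $O(d\log^*n)$.

Let $p\ge4$ be a power of two and take $d=p/2$. To a position that lies $e$ steps into a gap of length $e'$, assign the value $\lfloor ep/e'\rfloor\bmod p$. This gives an integer $D=O(\log^*n)$, independent of $p$, and a function $\psi$ from sequences of some length $w\le Dp$ to $\mathbb Z_p$, with
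$$\psi(x_2,\dots,x_{w+1})-\psi(x_1,\dots,x_w)\in\{1,2\}.\tag{2}$$

*A product step.* Call $(G,A,h)$ a *$(K,\delta)$-selector* if $|A|/|G|\le\delta$, the function $h$ is defined on sequences of length $K-1$, and the following holds. For every $g\in G$, one can delete an entry from any sequence of length $K$ so that the result $y$ satisfies $g+h(y)\in A$.

Given a $(K,\delta)$-selector with $K\ge w$, we construct a $(2pK,2\delta/p)$-selector. In a sequence $y$ of length $2pK-1$, take consecutive segments
$$B_1,Y_1,B_2,\dots,Y_{p-1},B_p,$$
where each $B_j$ has length $K-1$ and each $Y_j$ has length $w$. Set
$$h'(y)=\Big(\sum_j\psi(Y_j),\ \sum_jh(B_j)\Big)\in\mathbb Z_p\times G,\qquad A'=\{0,1\}\times A.$$

Fix a sequence of length $2pK$. Let $E_j$ consist of the positions of $B_j$ and the next position. Deleting an entry in $E_j$ leaves the segments before $B_j$ in place and shifts those after it by one. So the first coordinate of $h'$ takes a single value $v_j$ on these deletions. By (2), $v_j-v_{j+1}\in\{1,2\}$.

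Every translate of $v_1,\dots,v_p$ therefore meets $\{0,1\}$. Fix a $j$ at which the given translate does. On the deletions in $E_j$, the second coordinate is a constant plus $h$ of the remaining entries of $E_j$. One of these deletions puts it in any prescribed translate of $A$, as required.

*Iteration.* Start from the trivial $(4D,1)$-selector and apply the product step with $p_0=4$ and $p_{i+1}=p_i^2$. After $i$ steps,
$$K_i=2^iDp_i,\qquad K_i\delta_i=4^{i+1}D=D(\log_2p_i)^2.$$
Stop at the first $i$ with $p_i\ge\log n$, so that $p_i\le(\log n)^2$. Finally, evaluate $h$ on a set by listing its $K-1$ smallest elements in increasing order, and put $h=0$ on smaller sets. ∎

## 5 An absorber of low cost

The absorber of Proposition 1 has three kinds of agents. *Fillers* take nearly all objects of the input, and leave vacant the objects set aside for them. Layers of *relays* move into these vacancies and vacate their own objects in turn. Between layers, a small batch of *entrants*, for whom nothing has been set aside individually, takes some of the vacancies. The chains rarely break because nearly every object set aside is liked by several of the agents who come next.

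### 5.1 Construction

Take $K,G,A,h$ from Lemma 3, and let the seed $g$ be uniform in $G$. Put
$$\mu=600\log m,\qquad r=\lceil\mu^2\rceil,\qquad Q=m^{25},$$
$$L_0=12Km^4u,\qquad L=m^{32}u,\qquad b=\frac u{m^{12}},\qquad \ell=\Big\lfloor\frac{L_0+u-u/m^2}{b}\Big\rfloor.$$
Then $L_0+u\le m^5u$ and $\ell\le m^{17}$. Since $u$ exceeds every fixed power of $m$, we ignore the rounding of set sizes.

**Agents.** Layer $0$ consists of $L_0$ fillers. Layers $1,\dots,\ell$ consist of $L$ relays each, and batches $1,\dots,\ell$ of $b$ entrants each. Every layer is divided into $Q$ equal *classes*, one in each of $Q$ *blocks*. Every class of relays is divided into $r$ equal *teams*. Within a layer or batch, "earlier" refers to agents' indices.

**Objects.** The territory consists of a *pool* $P$ of $u/m^2$ objects, $u$ objects for padding, and disjoint *cells*. Every class has a wide cell, and every class of fillers also has a narrow cell. A cell consists of a *reserve* of $f$ objects and a *market*, and has a parameter $\theta$:

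| | $f$ | $\theta$ |
|---|---|---|
| wide cell | $m^{50}u$ | $m^{105}u$ |
| narrow cell | $u/m^4$ | $m^4u$ |

The *backing teams* of a cell in layer $t$ are the $r$ teams of layer $t+1$ in the same block (if $t<\ell$), together with batch $t$ as one further team (if $t\ge1$). Their members are the cell's *backers*.

A backer *claims* a market object if her score for it is at most
$$\tau=\frac{m^3}{u}\ \text{ (entrants)},\qquad \tau'=\frac{\mu}{m^{105}u}\ \text{ (relays)}.$$
An object is *backed* if every backing team has a member who claims it. The size of each market is chosen so that the expected number of backed objects is $\theta$.

**Defaults.** In each cell, the members of its class serially *reserve* objects of the reserve. An agent *lists* any object that she prefers to her reservation. The *owner* of a market object is the earliest member of the class who lists it, if there is one.

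Let $D_i$ consist of the reserve objects not reserved by earlier classmates and the backed objects not listed by earlier classmates. The *default* $d_i$ is $i$'s best object in $D_i$. It is either her reservation or an object she owns, so defaults are distinct. For a backer $w$, let $d_i^{-w}$ be the default obtained when $w$'s claims are ignored. It is weakly worse than $d_i$. For a filler, all these notions are defined separately in each of her two cells.

**Fillers' menus.** The *threshold* $T_k$ of filler $k$ is her lowest score on the reserve and the backed objects of her narrow cell. A backer is *pivotal* for $k$ if ignoring her claims changes $T_k$.

A market object in one of $k$'s cells is *barred* to $k$ if it is listed by a backer of that cell who is pivotal for some filler other than $k$. Let $D_k^*$ be $D_k$ without the barred objects, and let $d_k^*$ be its best object.

For $x\in U$, define the group $\Gamma_x=\{k:c_{kx}<T_k\}$. Filler $k$ is *regular* if her narrow $d_k^*$ has score $T_k$ and she belongs to at most one group. She is *active* if
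$$g+\sum_{x\in U}h(\Gamma_x\setminus\{k\})\in A.\tag{3}$$
Let $V_k$ be the set of $x\in U$ satisfying three conditions:

- **(F1)** No earlier filler of her block prefers $x$ to her own narrow reservation.
- **(F2)** No irregular filler of another block prefers $x$ to her own narrow $d^*$.
- **(F3)** If $k$ were placed in $\Gamma_x$ and in no other group, no earlier member of $\Gamma_x$ would be active.

An active filler is offered $V_k$ together with her narrow $D_k^*$. An inactive filler is offered her wide $D_k^*$.

**Vacancies.** We define sets $V_i$ for the other agents recursively, in the order layer $1$, batch $1$, layer $2$, batch $2$, and so on. Let $x$ be a market object of layer $t$ with owner $k$, and let $w$ be a backer of its cell.

- $x$ is *live* for $w$ if every backing team other than $w$'s claims it, and $k$ weakly prefers it to $d_k^{-w}$.
- For $t=0$, $x$ is *released* for $w$ if the following holds when thresholds are computed without $w$'s claims. Either $x$ is in the wide cell and $k$ is active, or $x$ is in the narrow cell and $k$ is inactive or prefers some object of $V_k$ to $x$.
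- For $t\ge1$, $x$ is *released* for $w$ if $k$ prefers some object of $V_k^{-w}$, defined below, to $x$.

For an entrant $o$ of batch $t$, let $V_o$ consist of the market objects of layer $t$ that are live and released for her and are claimed by no earlier member of her batch. A market object $x$ of layer $t$ is *threatened* if some entrant $o$ of batch $t$ claims it and prefers it to every object of $V_o$ outside the block of $x$.

For a relay $w$, let $V_w$ consist of the objects $x$, in the markets she backs, that are live and released for her, are not threatened, and satisfy

- **(R)** No earlier classmate $j$ of $w$ prefers $x$ to $d_j$.

For a backer $w'$ of $w$'s own cell, $V_w^{-w'}$ is defined in the same way, with $d_j^{-w'}$ replacing $d_j$ in (R). Thus
$$V_w^{-w'}\subseteq V_w.\tag{4}$$

**Menus of relays and entrants.** After the fillers, agents pick in the order just given. The members of each batch serially reserve pool objects not picked by earlier batches. Let $P_o$ be the set from which $o$ makes this reservation. She is *late* if her reservation has score above $\tau$.

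An *alarm* is raised at the start of a batch if fewer than $|P|/2$ pool objects remain, or just after the first late entrant has picked, whichever comes first. Before the alarm, relay $w$ is offered $V_w\cup D_w$ and entrant $o$ is offered $V_o\cup P_o$. After an alarm in batch $t$:

- the remaining members of batch $t$ are offered $P_o$;
- relays of later layers are offered $D_w$;
- entrants of later batches choose serially from the unpicked objects among $U$, $P$, the fillers' objects $d_k^*$, and the defaults of layers $1,\dots,t$.

Whenever $P_o$ is offered, $|P_o|\ge|P|/2-2b\ge|P|/4$.

**Stock.** The stock $C$ consists of:

- the pool and all objects $d_i$ and $d_k^*$;
- every object that is live for an entrant who claims it;
- every object that is live for a relay who prefers it to her default.

If necessary, we add padding objects until $|C|\ge|J|-u+\lceil u/m\rceil$. None of this depends on $U$.

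### 5.2 Results

The first two lemmas hold at every profile.

**Lemma 4.** *No agent's menu depends on her own scores.*

*Proof.* The set $D_i$ is determined by $i$'s earlier classmates and by the backers of her cell. A threshold depends only on its filler's scores and on the backers' claims. So the objects barred to filler $k$, and the sets $\Gamma_x\setminus\{k\}$, do not depend on $k$. Neither do (3) and (F3). Condition (F1) concerns earlier agents. Condition (F2) concerns other blocks, and each $d^*$ is determined within its own block. This settles the fillers.

By induction on $t$, whether an object of layer $t$ is live, released or threatened depends only on the scores of layers $\le t+1$ and batches $\le t$. Consequently, for a relay $k$ of layer $t$, the set $V_k$ depends on layer $t+1$ and batch $t$ only through the defaults in (R). That is, it depends on them only through the claims of the backers of her own cell. Likewise, the backers of a filler's cells affect her activity and her set $V_k$ only through thresholds.

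It follows that being live or released for $w$ does not depend on $w$'s scores. In particular, $V_o$ does not depend on $o$. It also follows that, for $o$ in batch $t$, the part of $V_o$ outside a block does not depend on that block's relays in layer $t+1$. Hence the threats inside the block do not depend on these relays. Condition (R) involves only earlier classmates' defaults. So $V_w$ does not depend on relay $w$.

Finally, the picks up to the end of batch $t$ depend only on layers $\le t+1$ and batches $\le t$. The pool left to batch $t$ is therefore unaffected by that batch and by all subsequent agents. So $P_o$ does not depend on $o$, and no agent affects whether the alarm precedes her turn. After an alarm in batch $t$, the set from which the later batches choose serially does not depend on them. ∎

**Lemma 5.** *Menus are nonempty, picks are distinct, and there is at most one leak.*

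*Proof.* *Picks after an alarm.* Suppose the alarm is raised in batch $t$. The set designated for the later batches has $u+|P|+2L_0+tL$ objects. Fillers and relays pick at most $L_0+tL$ of them, and there are only $\ell b\le L_0+u$ entrants. So these menus are nonempty, and their picks conflict with no others. All other menus contain a reservation, and picks of reserve or pool objects are distinct by construction.

*Objects of $U$.* Suppose two fillers pick $x\in U$. Each prefers $x$ to her narrow $d^*$. By (F1) they are in different blocks, and so by (F2) both are regular. Each then belongs to $\Gamma_x$ and to no other group, so the hypothetical groups in (F3) are the actual ones. Both are active, which contradicts (F3) for the later one.

*Market objects.* Only the owner $k$ of a market object $x$ can pick it as a default. Suppose a backer $w$ picks $x\in V_w$, so that $x$ is released for $w$. We show that $k$ does not pick it.

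If $k$ is a relay, her turn also precedes the alarm, and by (4) her menu contains a better object. If $k$ is a filler, note that $w$ lists $x$. If $w$ is pivotal for another filler, then $x$ is barred to $k$. Otherwise, ignoring $w$'s claims changes neither $k$'s activity nor $V_k$, and release implies that $k$ does not pick $x$.

It remains to compare two backers. Two relays cannot both pick $x$, by (R). If an entrant picks $x\in V_o$ and a subsequent agent is still offered her set $V$, then the entrant was not late, so she claims $x$. This excludes $x$ for the later members of her batch. It also makes $x$ threatened, which excludes it for the relays.

*Leaks.* By the definition of $C$, only a late entrant picking from $V_o$ can leak. At most one late entrant is offered $V_o$. ∎

**Lemma 6.** *If $c_0$ is large enough, then $|J|,|W|\le n/m$, the failure probability is $O(1/m)$, and the cost is $O((\log\log n)^3)$.*

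The proof is in the Appendix. It shows that fillers take nearly all of $U$ (Claims 1 and 2), that the stock has few superfluous objects (Claim 3), and that enough vacancies survive for the entrants to need the pool only rarely (Claims 4 and 5). Lemmas 4–6 prove Proposition 1.

## 6 Conclusion

Serial dictatorship, top trading cycles and deferred acceptance do not attain the optimal order of average rank among deterministic strategy-proof rules. The ratio between the optimal average rank and theirs tends to zero. The gain comes from giving agents power over others' menus: through (3), one filler's report can change which other fillers are active without changing whether she is.

The result concerns what incentives permit. Our constants are far too large for practical use, and we do not claim that the rule is Pareto-efficient. Nor do we prove a matching lower bound. The exponent $2/3$ reflects the territory of size $u\,e^{O(\log^3m)}$ used in Proposition 1. A territory of size $u\,m^{O(1)}$, at the same cost, would give a bound polynomial in $\log\log n$. We leave open the optimal order, and whether a deterministic strategy-proof rule with sublogarithmic average rank can be efficient.

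## Appendix

### A Proof of Lemma 6

Fix the input $U$ and put $\eta=m^5/u$. Then $\tau$, $\tau'$ and both values of $m/f$ are at most $\eta$.

**Size.** A team of relays claims a given object with probability at least $\tau'L/(2Qr)\ge m^{-99}$. A batch does so with probability at least $m^{-10}$. So each market has at most $\theta m^{99r+10}$ objects, and
$$|J|+|W|\le u\,e^{O(\log^3m)}.$$
This is at most $n/m$ when $c_0$ is large.

**Typical profiles.** Call a profile *typical* if:

- in every cell, all reservations have score at most $m/f$;
- every cell has between $\theta/2$ and $2\theta$ backed objects;
- every wide cell has at least $\theta/2$ backed objects on which all members of its class have scores above $m/f$;
- no entrant is late.

A reservation in a cell is made from at least $f/2$ objects, and one in the pool from at least $|P|/4$. Each therefore violates its bound with probability at most $e^{-m/4}$. The other two conditions follow from Chernoff's bound, since objects are independent and $Lm/f=m^{-17}$ in wide cells. As $m\ge(\log n)^4$, a profile is atypical with probability at most $n^{-10}$.

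Below, deterministic implications refer to typical profiles, and we omit the negligible contribution of the others to expectations. We do not condition on typicality. At a typical profile, listed objects have score at most $\eta$, and each $D_i$ in a wide cell contains at least $\theta/2$ market objects.

**Short cycles.** Join $i\in J$ to $x\in W$ if $c_{ix}\le\eta$. An agent is *tangled* if she lies on a cycle of length at most six. An object is tangled if it is joined to a tangled agent. The expected number of tangled agents and objects is
$$O\big((\eta(|J|+|W|))^7\big)=e^{O(\log^3m)}\le u/m^3\tag{5}$$
when $c_0$ is large.

**Conditioning.** Let $\mathcal F_t$ be generated by $g$, the scores of layers $\le t$ and batches $<t$, and the sets of backed objects of layer $t$. Given $\mathcal F_t$, the backers' scores for distinct market objects of layer $t$ are independent. For a backed object, the teams are independent, and each is conditioned to make at least one claim. A claimant's score is uniform below her cutoff. In particular, a given backing relay claims a given backed object with probability at most
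$$\pi=2Qr/L\le\eta,$$
and her score for it is at most $\eta$ with probability at most $2\eta$.

**Claim 1.** *Fix a filler $k$ and one of her cells. Let $y_k$ be her best object among its reserve and backed objects. With probability $1-O(m^{-14})$, we have $d_k=d_k^*=y_k$.*

*Proof.* Some classmate has a score of at most $\eta$ for $y_k$ with probability at most $\eta L_0/Q\le m^{-15}$. Outside this event, $y_k\in D_k$, and $y_k$ differs from every classmate's narrow $y_j$.

If $y_k$ is then barred, some backer has a score of at most $\eta$ for $y_k$ and claims one of these objects $y_j$. Given $\mathcal F_0$, this has probability at most $(L/Q)(L_0/Q)\,2\eta\pi\le4rm^{-15}$. ⋄

**Claim 2.** *In expectation, the fillers leave $O(u/m^3)$ objects of $U$ unpicked.*

*Proof.* Fix $x\in U$ and consider four events, all referring to narrow cells.

- $|\Gamma_x|<K$. Given the backed sets, fillers join $\Gamma_x$ independently, each with probability at least $1/(3m^4u)$. The mean is at least $4K$, so this event has probability at most $e^{-K}\le1/n$.
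- Two fillers of one block list $x$. This has probability at most $(\eta L_0)^2/Q\le m^{-5}$.
- A filler with $d_k^*\ne y_k$ lists $x$. Defaults do not depend on scores for $U$, so this has probability $O(\eta L_0m^{-14})=O(m^{-4})$.
- A member of $\Gamma_x$ belongs to a second group. This has probability at most $u\sum_k\mathbb ET_k^2=O(K/m^4)=O(m^{-3})$.

Suppose none occurs. Every filler who prefers $x$ to her narrow $d^*$ is then regular. For each member $k$ of $\Gamma_x$, the left side of (3) equals $h(\Gamma_x\setminus\{k\})$ plus an element of $G$ that is the same for all members. By Lemma 3, some member is active. For the earliest such member, $x$ satisfies (F1)–(F3), and she picks it. ⋄

Call a relay *long* if her default has score above $\tau'$. Call a market object *remote* if some long backing relay has a score of at most $\eta$ for it and all the other backing teams claim it.

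A relay is long with probability $O(e^{-\mu/2})=O(m^{-300})$. This event involves only scores for objects of her own cell, so it is independent of the other conditions for remoteness. In the markets she backs, the expected number of objects claimed by all the other teams is at most $2m^{105}u\cdot m^{99}$. There are at most $m^{49}u$ relays. The expected number of remote objects is therefore
$$O\big(m^{49}u\cdot m^{-300}\cdot m^{204}u\cdot\eta\big)=O(u/m^3).\tag{6}$$

**Claim 3.** *With probability $1-O(1/m)$, we have $|C|=|J|-u+\lceil u/m\rceil$.*

*Proof.* Call an object of the unpadded stock *extra* if it is not in the pool, not a relay's default and not a filler's $d^*$. By Claim 1, the expected number of extra objects of the form $d_k$ is $O(u/m^3)$.

Any other extra object $x$, with owner $k$, was included because it is live for a backer $w$. If $w$ does not claim $x$, then $x$ is remote. If she does, then $x$ is backed and lies in $D_k$. So $d_k$ is better than $x$, and hence better than $d_k^{-w}$. Thus $w$ also claims $d_k$, and $k,x,w,d_k$ form a cycle.

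By (5) and (6), the expected number of extra objects is $O(u/m^3)$. Without them and without padding,
$$|C|+u-|J|=|P|+L_0+u-\ell b\le3u/m^2.$$
Markov's inequality gives the claim. ⋄

We now follow the vacancies. Let $Z_0$ consist of the market objects $d_k=d_k^*$, in either cell, that filler $k$ does not pick. For $x\in Z_t$, let $w(x)$ be the earliest backing relay who prefers $x$ to her default, if there is one. Define
$$Z_{t+1}=\{d_{w(x)}:\ x\in Z_t,\ x\in V_{w(x)},\ d_{w(x)}\text{ is a market object}\}.$$
These sets do not depend on the pool or the alarm. Each has at most $2L_0/Q$ objects in any block. For $t\ge1$, the set $Z_t$ is $\mathcal F_t$-measurable.

Every $x\in Z_t$ is live for all backers of its cell. It is also released for a backer $w$ in the following two cases.

**(a) $t=0$ and $w$ lists $x$.** Since $x$ is not barred to its owner, $w$ is pivotal for no other filler. Ignoring her claims therefore changes neither the owner's activity nor her set $V$.

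**(b) $t\ge1$, $c_{wx}\le\eta$ and $w$ is untangled.** The owner $k$ prefers some $x'\in V_k$ to $x$. If $x'\notin V_k^{-w}$, then an earlier classmate $j$ prefers $x'$ to $d_j^{-w}$ but not to $d_j$. So $j$ lists $x'$ and $w$ claims $d_j$. Then $k,x',j,d_j,w,x$ form a cycle, a contradiction.

Put $z=u/(2m^2)$.

**Claim 4.** *With probability $1-O(1/m)$, we have $|Z_t|\ge z$ for all $1\le t\le\ell$.*

*Proof.* *Initial losses.* The number of objects $d_k^*$ not picked by their filler is $L_0$ plus the number of objects of $U$ picked by fillers. An object $y_k$ lies in the reserve with probability at most $2f/\theta\le2m^{-8}$. With Claims 1 and 2, this gives $|Z_0|\ge L_0+u-\Lambda_0$, where $\Lambda_0\ge0$ and $\mathbb E\Lambda_0=O(u/m^3)$.

*Losses along the chains.* Suppose $x\in Z_t$ is not threatened, remote or tangled, and $w(x)$ exists. Then $w(x)$ claims $x$, and $x\in V_{w(x)}$ by (a) or (b). Apart from threatened, remote and tangled objects, there are therefore three sources of loss. For $t=0$ we bound them using all market objects of the form $d_k$. This is an $\mathcal F_0$-measurable superset of $Z_0$ with at most $2L_0/Q$ objects per block.

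1. *No $w(x)$ exists.* Condition on $\mathcal F_t$, on who claims $x$, and on the backed sets of layer $t+1$. Choose one claimant from each of the $r$ teams. Her score for $x$ is uniform on $[0,\tau']$. It beats her scores for all of the at most $3\theta$ reserve and backed objects of her cell with probability at least
$$\frac1{\tau'}\int_0^{1/(3\theta)}(1-3\theta s)\,ds=\frac1{6\mu}.$$
These events are independent, so all fail with probability at most $e^{-r/(6\mu)}\le m^{-100}$.
2. *Two objects have the same $w(x)$.* The expected number of pairs with a common claiming relay is at most $Q(2L_0/Q)^2(L/Q)\pi^2\le16r^2u/m^{22}$ per layer.
3. *The default of $w(x)$ lies in the reserve.* The expected number of relays with such a default, over all layers, is at most $\ell L\cdot2f/\theta\le2u/m^6$.

Over all $\ell\le m^{17}$ layers, these losses have expectation $O(u/m^3)$.

*Threats.* Condition on $\mathcal F_t$, where $t\ge1$, and suppose $|Z_t|\ge z$. Call $x\in Z_t$ *private* to entrant $o$ if she is the only member of batch $t$ who claims it. This has a probability $q\ge1/(2b)$. Since $b\tau=m^{-9}$, she claims $x$ with probability $q(1-\tau)^{1-b}\le(1+2m^{-9})q$. By (b), the private objects of an untangled entrant lie in $V_o$.

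Let $N_o$ count the objects $x\in Z_t$ that $o$ claims and prefers to all her private objects outside the block of $x$. An untangled entrant threatens at most $N_o$ objects of $Z_t$. At least $\nu=(1-4m^{-18})|Z_t|$ objects of $Z_t$ lie outside any given block. Hence
$$\mathbb E[N_o\mid\mathcal F_t]\le|Z_t|(1+2m^{-9})\,q\int_0^1(1-qs)^\nu\,ds\le1+O(m^{-9}).$$
Moreover, $N_o\ge1$ whenever she has a private object, which fails with probability at most $e^{-qz}\le e^{-m^{10}/4}$. Therefore $\mathbb E[(N_o-1)^+\mid\mathcal F_t]=O(m^{-9})$.

Apart from tangled objects, batch $t$ threatens at most $b+\sum_o(N_o-1)^+$ objects of $Z_t$. There are at most $m^5u$ entrants in all.

*Conclusion.* Let $\Lambda$ be the sum of $\Lambda_0$, the three kinds of loss, the numbers of remote and tangled objects, and the terms $(N_o-1)^+$ for batches with $|Z_t|\ge z$. Then $\mathbb E\Lambda=O(u/m^3)$, so $\Lambda\le z$ with probability $1-O(1/m)$. In that event, induction on $t$ gives
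$$|Z_t|\ge L_0+u-(t-1)b-\Lambda\ge u/m^2-z=z.\quad\diamond$$

**Claim 5.** *The alarm is raised with probability $O(1/m)$.*

*Proof.* No entrant is late at a typical profile. Before the alarm, an untangled entrant picks from the pool only if she has no private object or prefers some pool object to all her private objects. Her scores for the pool are independent of $\mathcal F_t$ and of all scores for market objects. Given $\mathcal F_t$ with $|Z_t|\ge z$, this event therefore has probability at most
$$e^{-qz}+|P|\,\tau\int_0^1(1-qs)^z\,ds\le e^{-qz}+4b\tau=O(m^{-9}).$$
Including the tangled entrants, the expected number of pool picks before the alarm, in batches with $|Z_t|\ge z$, is $O(u/m^3)$. By Claim 4 and Markov's inequality, half the pool is used up before the alarm with probability $O(1/m)$. ⋄

A leak requires a late entrant. With Claim 3, this shows that the absorber fails with probability $O(1/m)$.

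**Cost.** We bound the four contributions.

- *Active fillers.* Since $g$ is uniform, each filler is active with probability $|A|/|G|$, whatever the scores. By Claim 1, her narrow $d_k^*$ has expected score at most $\mathbb ET_k+O(\eta m^{-14})=O(1/(m^4u))$. The total is $O(K|A|/|G|)=O((\log\log n)^3)$.
- *Inactive fillers and relays.* Each menu contains at least $m^{50}u/2$ reserve objects. The total is at most $2(L_0+\ell L)/(m^{50}u)\le1$.
- *Entrants offered $P_o$.* Given the others' scores and the seed, such an entrant picks from the pool with probability $|P_o|/|\mathcal M_o|\ge|P|/(4|\mathcal M_o|)$. At most $|P|$ pool objects are picked, so the total is at most $4$.
- *Entrants who choose serially after an alarm.* By Claim 5, the total is $O((\log n)/m)$.

This proves Lemma 6. ∎
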